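\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Poisson approximations of fractional Brownian motion:\\ arbitrary kernels and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Dai approximated fractional Brownian motion with $H>1/2$ by integrating one particular kernel against the parity of a two-parameter Poisson process. We show that, after centering, this construction converges in H\"older norm for every kernel representing fractional Brownian motion, for every $H\in(0,1)$, and for any numbers of parameters of the two processes. Without centering the statement is false. The proof rests on an optimal $L^2$ moment inequality, and we determine exactly which moduli of continuity of a general kernel guarantee convergence. For the process of Li and Dai, the finite-dimensional distributions converge at the exact Wasserstein rate $n^{-\min(H-1/2,\,2-2H)}$.

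\medskip\noindent\emph{Keywords:} fractional Brownian motion; Kac--Stroock noise; Poisson process; rate of convergence; weak convergence
\end{abstract}

\section{Introduction}

Let $T=[0,1]^k$ and $H\in(0,1)$. The $k$-parameter fractional Brownian motion is the continuous centered Gaussian field $B^H$ on $T$ with $B^H(0)=0$ and
\[
\E\bigl[(B^H(t)-B^H(u))^2\bigr]=|t-u|^{2H}.
\]
It can be written as a Wiener integral in many ways. Each representation suggests an approximation, obtained by replacing the white noise with something simpler.

A classical replacement is the Kac--Stroock noise. Let $N_n$ be a $d$-parameter Poisson process with intensity $n$, put $\pi(x)=x_1\cdots x_d$, and let
\begin{equation}\label{theta}
\theta_n(x)=n^{d/2}\pi(x)^{(d-1)/2}(-1)^{N_n(x)},\qquad x\in\R_+^d=(0,\infty)^d.
\end{equation}
The integrals of $\theta_n$ over rectangles converge in law to the Brownian sheet. This is due to Stroock \cite{S} for $d=1$, to Bardina and Jolis \cite{BJ} for $d=2$, and to Bardina, Jolis and Rovira \cite{BJR} in general. Delgado and Jolis \cite{DJ} used the case $d=1$ to approximate a class of Gaussian processes containing fractional Brownian motion; see \cite{BBCR} for an extension to renewal processes. Bardina, Jolis and Tudor \cite{BJT} treated kernels of product form for $d=2$.

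Li and Dai \cite{LD} asked what happens when $k\ne d$, and gave an answer for $k=1$, $d=2$ and $H>1/2$. With the second coordinate reflected, their process is
\begin{equation}\label{Yn}
Y_n(t)=\int_{(0,n]^2}\phi_t\,\theta_n,\qquad
\phi_t(x,y)=\sqrt{2C_H}\,x^{H-2}\int_{y-x}^{y}\one_{[s,s+t]}(v)\dd v,
\end{equation}
where $C_H=H(2H-1)(1-H)(3-2H)$. The kernel comes from Gaigalas \cite{G}. They proved that $Y_n$ converges in law to $B^H$ in $\C[0,1]$ for each $s>0$.

For general kernels and $d\ge2$, the strongest results we know are those of Bardina and Boukfal \cite{BB1,BB2}, which extend work of Bardina, Jolis and Quer-Sardanyons \cite{BJQ}. On a bounded rectangle $D$ they prove
\begin{equation}\label{old}
\sup_n\E\Bigl|\int_D f\theta_n\Bigr|^p\le C\|f\|_{L^{2q}(D)}^p\qquad\text{for }q>1,
\end{equation}
and deduce convergence for kernels that are H\"older continuous in $L^{2q}(D)$. They leave open the case $q=1$. This is the natural case, because the limit depends only on the $L^2$ inner products of the kernel.

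The aim of this paper is to settle the $L^2$ problem, on the whole orthant. We show that \eqref{old} is false for $q=1$ and $d\geq2$, and that the mean of $\theta_n$ is the only obstruction: the centered noise satisfies an $L^2$ inequality, whose best constant in $L^p(\Omega)$ has order $p^{d/2}$. Consequently the centered approximations converge to $B^H$ in H\"older norm for all $k$, $d$, $H$ and all kernels. One might hope for uniform convergence whenever the Gaussian limit is continuous. This holds only for $d=1$, and for every $d$ we find the necessary and sufficient condition on the modulus of continuity of the kernel.

We also find the exact speed at which the finite-dimensional distributions of \eqref{Yn} converge. Rates are known for $d=1$ (see, for example, \cite{BL}) and for sheets assembled from independent one-parameter processes \cite{Ro}. We know of no earlier rate for the noise \eqref{theta} with $d\ge2$.

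Section~\ref{s2} contains the notation and the main results. In Section~\ref{s3} we prove the moment inequality and decide when the approximations are tight. The limit is identified in Section~\ref{s4}, and Section~\ref{s5} deals with $Y_n$.

\section{Preliminaries}\label{s2}

We write $\|\cdot\|$ for the norm of $L^2=L^2(\R_+^d)$, $\|\cdot\|_p$ for that of $L^p(\Omega)$, and $W(f)$ for the Wiener integral of $f\in L^2$. We regard $N_n$ as a Poisson random measure with mean measure $n\dd x$, so that $N_n(x)=N_n((0,x])$. A \emph{telegraph signal of rate $\lambda$} is a process $(-1)^{P(t)}$, where $P$ is a one-parameter Poisson process of rate $\lambda$. The space $\C^\gamma(T)$ is the closure of the smooth functions in the $\gamma$-H\"older norm. Convergence in law is denoted by $\Rightarrow$. The positive constants $c,C$ may change from line to line and never depend on $n$.

\begin{defn}
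A \emph{kernel} is a continuous map $t\mapsto K_t$ from $T$ to $L^2$. It is a \emph{kernel of $B^H$} if $K_0=0$ and $\|K_t-K_u\|=|t-u|^H$.
\end{defn}

Kernels of $B^H$ exist for all $k,d,H$: take any linear isometry from the Gaussian space of $B^H$ into $L^2$. The map $\phi$ in \eqref{Yn} is one for every $s\ge0$, because
\[
\int_0^\infty x^{2H-4}(x-|v-v'|)_+\dd x=\frac{|v-v'|^{2H-2}}{(2-2H)(3-2H)}.
\]

Fix bounded Borel sets $A_n\subset\R_+^d$ such that each compact subset of $\R^d_+$ lies in $A_n$ for all large $n$. The main example is $A_n=(0,n]^d$. Given a kernel, put
\[
X(t)=W(K_t),\qquad X_n(t)=\int_{A_n}K_t\,\theta_n,\qquad b_n(t)=\E X_n(t)=\int_{A_n}K_t\,m_n,
\]
where
\begin{equation}\label{mn}
m_n=\E\theta_n=\sqrt n\,(n\pi)^{(d-1)/2}\e^{-2n\pi}\le C_\alpha\, n^{1/2-\alpha}\pi^{-\alpha}\qquad(\alpha\ge0).
\end{equation}
For $f\in L^2$ with bounded support, let $I_n(f)=\int f(\theta_n-m_n)$.

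We shall use three known results.

\begin{lem}[\cite{S,BJ,BJR}]\label{sheet}
The finite-dimensional distributions of $x\mapsto\int_{(0,x]}\theta_n$ converge to those of the Brownian sheet.
\end{lem}

\begin{lem}[Rio {\cite[Theorem 2.1]{Rio}}]\label{rio}
If $p\ge2$ and $(\Delta_i)$ is a finite sequence of martingale differences, then $\|\sum_i\Delta_i\|_p^2\le(p-1)\sum_i\|\Delta_i\|_p^2$.
\end{lem}

\begin{lem}[\cite{APS}; see also {\cite[Theorem 4.1]{GST}}]\label{poisson}
Let $R=R(N)$ be an integrable functional of a Poisson measure $N$ with mean measure $\mathrm{d}z$. For $p\ge2$, with an absolute constant $C$,
\[
\|R-\E R\|_p^2\le Cp\,\Bigl\|\int(R(N+\delta_z)-R)^2\dd z+\int(R-R(N-\delta_z))^2N(\mathrm{d}z)\Bigr\|_{p/2}.
\]
\end{lem}

We can now state the main results.

\begin{thm}\label{T1}
Let $k,d\ge1$ and $0<\gamma<H<1$. Let $K$ be any kernel with $\|K_t-K_u\|\le C|t-u|^H$, for instance any kernel of $B^H$.
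\begin{enumerate}
\item[(i)] $X_n-b_n\Rightarrow X$ in $\C^\gamma(T)$.
\item[(ii)] $X_n\Rightarrow X$ in $\C^\gamma(T)$, or in $\C(T)$, if and only if $b_n\to0$ in the same space.
\item[(iii)] In either space, $X_n\Rightarrow B^H$ for every kernel of $B^H$ if and only if $\sup_n\|m_n\one_{A_n}\|<\infty$. This condition always holds for $d=1$. For $d\ge2$ it holds for $A_n=[n^{-1/(2d)},n]^d$ and fails for $A_n=(0,n]^d$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
There are constants $c,C$, depending only on $d$, such that for all $n>0$ and $p\ge2$,
\[
c\,p^{d/2}\le\sup_f\frac{\|I_n(f)\|_p}{\|f\|}\le C\,p^{d/2}.
\]
The supremum is over all nonzero $f\in L^2$ with bounded support.
\end{thm}

\begin{rem}
By \eqref{mn} with $\alpha=1/2$, the sequence $m_n$ is bounded in $L^r(D)$ for $r<2$. Hence Theorem~\ref{T2} contains \eqref{old}. On the other hand, the substitution $v=n\pi(x)$ gives
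\begin{equation}\label{log}
\int_{(0,1]^d}m_n^2=\int_0^n v^{d-1}\e^{-4v}\,\frac{\log^{d-1}(n/v)}{(d-1)!}\dd v\sim4^{-d}(\log n)^{d-1}.
\end{equation}
So for $d\ge2$ and fixed $p\ge2$, the norm of $f\mapsto\int f\theta_n$ from $L^2((0,1]^d)$ to $L^p(\Omega)$ is asymptotic to $2^{-d}(\log n)^{(d-1)/2}$. In particular, \eqref{old} fails for $q=1$.
\end{rem}

Let $\varepsilon_j(K)$ be the least radius with which $2^{2^j}$ closed balls centered in $K(T)$ cover $K(T)$. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

\begin{thm}\label{T3}
If $\sum_{j\ge0}2^{jd/2}\varepsilon_j(K)<\infty$, then $X_n-b_n\Rightarrow X$ in $\C(T)$. Given a modulus $\omega$, this convergence holds for every kernel with $\|K_t-K_u\|\le\omega(|t-u|)$ if and only if
\begin{equation}\label{dini}
\int_0^{1/2}\omega(r)\Bigl(\log\frac1r\Bigr)^{d/2-1}\frac{\mathrm{d}r}{r}<\infty.
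\end{equation}
\end{thm}

Let $d_W$ denote the Wasserstein distance, that is, the largest difference of expectations of a $1$-Lipschitz function.

\begin{thm}\label{T4}
Let $H\in(1/2,1)$ and let $Y_n$ be given by \eqref{Yn}.
\begin{enumerate}
\item[(i)] For every $s\ge0$ and $0<\gamma<H$, we have $Y_n\Rightarrow B^H$ in $\C^\gamma[0,1]$.
\item[(ii)] For $s>0$ and $0<t_1<\dots<t_\nu\le1$, as $n\to\infty$,
\[
d_W\bigl((Y_n(t_i))_{i\le\nu},(B^H(t_i))_{i\le\nu}\bigr)\asymp n^{-\min(H-1/2,\;2-2H)}.
\]
If $H<5/6$, the distance is asymptotic to $n^{1/2-H}(\sum_ib(t_i)^2)^{1/2}$, where
\[
b(t)=\frac{\sqrt{C_H}\,\Gamma(H+1/2)}{2^H(1-H)}\bigl((s+t)^{1-H}-s^{1-H}\bigr).
\]
\end{enumerate}
\end{thm}

Part (ii) gives a lower bound for the Wasserstein distance on $\C[0,1]$. We do not prove a matching upper bound on path space.

\section{Tightness of $X_n-b_n$}\label{s3}

This section establishes Theorem~\ref{T2} and the following two propositions.

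\begin{prop}\label{tight}
Under the assumptions of Theorem~\ref{T1}, the sequence $X_n-b_n$ is tight in $\C^\gamma(T)$. For any kernel with $\sum_j2^{jd/2}\varepsilon_j(K)<\infty$, it is tight in $\C(T)$.
\end{prop}

\begin{prop}\label{nottight}
If \eqref{dini} fails, there is a kernel supported in $[1,2]^d$, with $\|K_t-K_u\|\le\omega(|t-u|)$, for which neither $\sup_T|X_n|$ nor $\sup_T|X_n-b_n|$ is bounded in probability.
\end{prop}

The fields $\theta_n(x)$ and $\sqrt n\,\theta_1(n^{1/d}x)$ have the same law, so it suffices to prove Theorem~\ref{T2} for $n=1$. Until that proof is complete we write $N=N_1$ and $\theta=\theta_1$, and constants depend only on $d$. We need three lemmas.

\begin{lem}\label{tele}
Let $\tau_1,\dots,\tau_J$ be independent telegraph signals of rates $\lambda_1,\dots,\lambda_J$, independent of a $\sigma$-field $\mathcal G$. Let $G_j$ be a bounded measurable process, vanishing outside a fixed bounded interval and determined by $\mathcal G$ and $\tau_1,\dots,\tau_{j-1}$. Then for $p\ge2$,
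\[
\Bigl\|\sum_j\int_0^\infty G_j(t)\bigl(\tau_j(t)-\e^{-2\lambda_jt}\bigr)\dd t\Bigr\|_p^2\le Cp\sum_j\frac1{\lambda_j}\int_0^\infty\|G_j(t)\|_p^2\dd t.
\]
In particular, for a single signal $\tau$ of rate $\lambda$ and a process $G$ independent of it,
\begin{equation}\label{onedim}
\Bigl\|\int G\tau\Bigr\|_p^2\le\frac{Cp}\lambda\int\|G(t)\|_p^2\dd t.
\end{equation}
\end{lem}

\begin{proof}
Starting from $\mathcal G$, reveal $\tau_1$ on consecutive intervals of length $1/\lambda_1$ until the support of $G_1$ is covered, and then reveal the rest of $\tau_1$. Do the same for $\tau_2$, and so on. While $\tau_j$ is being revealed, $G_j$ and the earlier summands are known, and the later summands have conditional mean zero.

For $t\ge a$, the conditional mean of $\tau_j(t)$ given its past up to $a$ is $\tau_j(a)\e^{-2\lambda_j(t-a)}$. Hence the martingale difference belonging to the interval $(i/\lambda_j,(i+1)/\lambda_j]$ satisfies
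\[
|\Delta_{j,i}|\le2\e^2\int_{i/\lambda_j}^\infty|G_j(t)|\,\e^{-2(\lambda_jt-i)}\dd t.
\]
By the inequalities of Minkowski and Cauchy--Schwarz,
\[
\|\Delta_{j,i}\|_p^2\le\frac C{\lambda_j}\int_{i/\lambda_j}^\infty\|G_j(t)\|_p^2\,\e^{-2(\lambda_jt-i)}\dd t.
\]
Sum over $i$ and $j$ and apply Lemma~\ref{rio}. For \eqref{onedim}, note also that $\|\int G(t)\e^{-2\lambda t}\dd t\|_p^2\le(4\lambda)^{-1}\int\|G(t)\|_p^2\dd t$.
\end{proof}

\begin{lem}\label{slice}
Let $d\ge2$, $t>0$ and $Q=\prod_{i=2}^d(a_i,2a_i]$. For bounded measurable $g$ and $p\ge2$,
\[
\Bigl\|\int_Qg(y)\theta(t,y)\dd y\Bigr\|_p^2\le Cp^{d-1}|Q|\int_Qg^2.
\]
\end{lem}

\begin{proof}
For $2\le i\le d$, let $\tau_i(y_i)=(-1)^{N(S_i(y_i))}$, where
\[
S_i(y_i)=\{z:\ z_1\le t,\ a_i<z_i\le y_i,\ z_l\le a_l\text{ for }l\ne1,i\}.
\]
The sets $S_i(2a_i)$ are disjoint. So the $\tau_i$ are independent telegraph signals, started at $a_i$, with rates $t|Q|/a_i$. For $y\in Q$ we have $(-1)^{N(t,y)}=\sigma'(y)\prod_i\tau_i(y_i)$, where the sign $\sigma'$ depends only on the points outside these sets. Applying \eqref{onedim} in each of the $d-1$ variables bounds the left-hand side by
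\[
(Cp)^{d-1}\frac{|Q|}{(t|Q|)^{d-1}}\int_Qg(y)^2\pi(t,y)^{d-1}\dd y.
\]
Finally, $\pi(t,y)\le2^{d-1}t|Q|$ on $Q$.
\end{proof}

\begin{lem}\label{cost}
Let $d\ge2$, $\kappa=2\cdot4^{1-d}$, $f\in L^2$ and $h(z)=\int_{x\ge z}|f|\,\pi^{(d-1)/2}\e^{-\kappa\pi}\dd x$. Then for $q\ge1$,
\[
\int h^2\dd z\le\Bigl\|\int h^2\dd N\Bigr\|_q\le Cq^{d-1}\|f\|^2.
\]
\end{lem}

\begin{proof}
The first inequality holds because $\int h^2\dd z=\E\int h^2\dd N$. Put $L(z)=1+\log_+(1/\pi(z))$. Then
\[
\int_{x\ge z}\pi^{d-1}\e^{-\kappa\pi}\dd x=\int_{\pi(z)}^\infty v^{d-1}\e^{-\kappa v}\,\frac{\log^{d-1}(v/\pi(z))}{(d-1)!}\dd v\le CL(z)^{d-1}.
\]
By Cauchy--Schwarz, $h(z)^2\le CL(z)^{d-1}\int_{x\ge z}f^2\e^{-\kappa\pi}\dd x$. Let $Z_x=\int_{(0,x]}L\dd N$. Since $d-1\ge1$, we have $\int_{(0,x]}L^{d-1}\dd N\le Z_x^{d-1}$, and therefore
\begin{equation}\label{hN}
\int h^2\dd N\le C\int f(x)^2\e^{-\kappa\pi(x)}Z_x^{d-1}\dd x.
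\end{equation}
Now $\e^{L/2}\le\sqrt\e\,(1+\pi^{-1/2})$ and $\int_{(0,x]}\pi^{-1/2}=2^d\sqrt{\pi(x)}$. Thus
\[
\E\,\e^{Z_x/2}=\exp\int_{(0,x]}(\e^{L/2}-1)\dd z\le\e^{C(1+\pi(x))},
\]
which gives $\|Z_x^{d-1}\|_q\le C(q+\pi(x))^{d-1}\le Cq^{d-1}\e^{\kappa\pi(x)}$. Apply Minkowski's inequality to \eqref{hN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For the lower bound, let $D=(0,p^{1/d}]^d$ and $f=\pi^{(d-1)/2}\one_D$, so that $\|f\|^2=(p/d)^d$. With probability $\e^{-p}$ there is no point in $D$, and then $I_1(f)=\int_D\pi^{d-1}(1-\e^{-2\pi})\ge cp^d$. Hence $\|I_1(f)\|_p\ge cp^{d/2}\|f\|$.

For $d=1$ the upper bound is Lemma~\ref{tele}, so let $d\ge2$. By density we may take $f$ bounded, with compact support in $\R_+^d$. Write $x=(t,y)$ with $t\in\R_+$, and for $j\in\mathbb Z^{d-1}$ let
\[
Q_j=\prod_i(2^{j_i},2^{j_i+1}],\qquad Q_j'=\prod_i(2^{j_i-1},2^{j_i}].
\]
After splitting $f$ into $2^{d-1}$ parts, we may assume that it is carried by finitely many tubes $\R_+\times Q_j$ whose indices are congruent modulo $2$ in every coordinate. We use only these indices, and order them lexicographically.

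The processes $\tau_j(t)=(-1)^{N((0,t]\times Q'_j)}$ are independent telegraph signals of rates $\lambda_j=2^{1-d}|Q_j|$. Let $\mathcal G$ be generated by the points outside all the tubes $\R_+\times Q'_j$, and set
\[
G_j(t)=\tau_j(t)\int_{Q_j}f(t,y)\theta(t,y)\dd y,\qquad\text{so that}\qquad\int f\theta=\sum_j\int G_j\tau_j\dd t.
\]
Let $y\in Q_j$. The box $(0,y]$ contains $Q'_l$ if $l\le j$ coordinatewise. Otherwise $l_i\ge j_i+2$ for some $i$, and the box misses $Q'_l$. The factor $\tau_j$ cancels in $G_j$, so $G_j$ is determined by $\mathcal G$ and the earlier signals. Put $R=\sum_j\int G_j(t)\e^{-2\lambda_jt}\dd t$. Then $\int f\theta-R$ has mean zero, and Lemmas~\ref{tele} and~\ref{slice} give
\begin{equation}\label{mainpart}
\Bigl\|\int f\theta-R\Bigr\|_p^2\le Cp^d\sum_j\frac{|Q_j|}{\lambda_j}\int_{\R_+\times Q_j}f^2\le Cp^d\|f\|^2.
\end{equation}

For $y\in Q_j$ we have $2\lambda_jt\ge\kappa\pi(t,y)$. Adding or deleting a Poisson point at $z$ affects the integrand of $R$ only at points $x\ge z$, and only through its sign. So it changes $R$ by at most $2h(z)$. Lemmas~\ref{poisson} and~\ref{cost} now yield $\|R-\E R\|_p^2\le Cp^d\|f\|^2$. Together with \eqref{mainpart}, this proves the theorem.
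\end{proof}

\begin{rem}
Reduction to rectangles with sides $(a,2a]$ is the method of \cite{BJT,BJQ,BB1}. There the rectangles are added up by the triangle inequality, which is why $q>1$ is needed in \eqref{old}. Here the tubes are martingale differences up to the remainder $R$, so their squared norms add.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{tight}]
Put $Z_n(f)=I_n(f\one_{A_n})$. This is a continuous linear functional of $f$ for each realization, and $X_n(t)-b_n(t)=Z_n(K_t)$. In the H\"older case, Theorem~\ref{T2} gives $\|Z_n(K_t-K_u)\|_p\le C_p|t-u|^H$ and $\|Z_n(K_0)\|_p\le C_p$ for all $p$. By Kolmogorov's criterion, the $\gamma'$-H\"older norms are bounded in mean for $\gamma<\gamma'<H$. Balls of that norm are compact in $\C^\gamma(T)$, which proves the first assertion.

The second follows by the usual chaining argument. If $\mathcal A$ consists of at most $2^{2^{j+2}}$ functions of norm at most $\delta$, then Theorem~\ref{T2} with $p=2^{j+2}$ gives $\E\max_{\mathcal A}|Z_n|\le C2^{jd/2}\delta$. Approximate each $K_t$ by its nearest points in the nets that define $\varepsilon_j(K)$, $j\ge J$. Apply the last bound to the differences of successive approximations, and to the differences within the $J$th net. We obtain
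\[
\E\sup_{\|K_t-K_u\|\le\delta}|Z_n(K_t-K_u)|\le C2^{Jd/2}\delta+C\sum_{j\ge J}2^{jd/2}\varepsilon_j(K).
\]
Choose $J$ large and then $\delta$ small, and use the uniform continuity of $K$.
\end{proof}

For Proposition~\ref{nottight} we need one more lemma. Given positive integers $m$ and $n\ge m^2$, let $\Delta_l=(1+(l-1)/n,1+l/n]$. For $\epsilon\in\{-1,1\}^{d\times m}$, define the unit vector
\[
f^{m,n}_\epsilon(x)=(n/m)^{d/2}\prod_{i=1}^d\sum_{l=1}^m\epsilon_{il}\one_{\Delta_l}(x_i).
\]
This family is closed under change of sign.

\begin{lem}\label{large}
The variable $\xi_{m,n}=\max_\epsilon\int f^{m,n}_\epsilon\theta_n$ satisfies $0\le\xi_{m,n}\le Cm^{d/2}$ and $\E\xi_{m,n}\ge cm^{d/2}$, with constants depending only on $d$.
\end{lem}

\begin{proof}
The upper bound holds because $|\theta_n|\le Cn^{d/2}$ on $[1,2]^d$. The points of $(0,1+m/n]^d$ with at least two coordinates above $1$ form a set of volume at most $2^d(m/n)^2$. The event $E$ that this set has no Poisson point therefore has probability at least $\exp(-2^d)$.

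Let $\tau_i(v)$ be the sign given by the parity of $N_n$ on $\{1<z_i\le v,\ z_l\le1\text{ for }l\ne i\}$. These are independent telegraph signals of rate $n$, independent of $E$. On $E$ we have $(-1)^{N_n(x)}=(-1)^{N_n(1,\dots,1)}\prod_i\tau_i(x_i)$ for $x\in(1,1+m/n]^d$, and so
\[
\xi_{m,n}=n^dm^{-d/2}\prod_{i=1}^d\sum_{l=1}^m\Bigl|\int_{\Delta_l}v^{(d-1)/2}\tau_i(v)\dd v\Bigr|.
\]
Each absolute value is at least $1/n$ if $\tau_i$ does not jump in $\Delta_l$, which happens with probability $\e^{-1}$. Take expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nottight}]
We may assume $k=1$, since the kernel can depend on one coordinate only. For each $\beta>0$, the substitution $r=\e^{-\beta v}$ and the monotonicity of $\omega$ show that
\begin{equation}\label{series}
\eqref{dini}\quad\Longleftrightarrow\quad\sum_{j\ge0}2^{jd/2}\omega(\e^{-\beta2^j})<\infty.
\end{equation}
Let $\rho_j=3^{-d2^{j+1}}$ and $w_j=\omega(\rho_j)-\omega(\rho_{j+1})$. Since $\omega(\rho_j)=\sum_{l\ge j}w_l$, failure of \eqref{dini} gives $\sum_j2^{jd/2}w_j=\infty$. Divide the integers $j\ge0$ into consecutive finite sets $J_1,J_2,\dots$ such that $s_r:=\sum_{j\in J_r}2^{jd/2}w_j\ge r$. Put $n_r=4^{\max J_r}$.

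Write a point of the Cantor set as $t=\sum_{i\ge1}(1+\epsilon_i)3^{-i}$ with $\epsilon_i=\pm1$. Its $j$th block of digits, $d2^j<i\le d2^{j+1}$, forms an array $\epsilon(j,t)\in\{-1,1\}^{d\times2^j}$. Define
\[
K_t=\frac16\sum_r\sum_{j\in J_r}w_j\,f^{2^j,n_r}_{\epsilon(j,t)}.
\]
If $j$ is the first block in which $t$ and $u$ differ, then $|t-u|\ge\rho_j$. Hence $\|K_t-K_u\|\le\frac13\omega(\rho_j)\le\frac13\omega(|t-u|)$. Extend $K$ linearly across the gaps of the Cantor set. By concavity the same bound holds within each gap, so $\|K_t-K_u\|\le\omega(|t-u|)$ on $[0,1]$.

Let $r$ be so large that $[1,2]^d\subset A_{n_r}$. The blocks can be chosen independently of each other. Varying those with $j\in J_r$ and fixing the rest, we find
\[
\sup_{t,u}\bigl(X_{n_r}(t)-X_{n_r}(u)\bigr)\ge\frac13\sum_{j\in J_r}w_j\,\xi_{2^j,n_r}.
\]
By Lemma~\ref{large}, the right-hand side lies in $[0,Cs_r]$ and has mean at least $cs_r$. So it is at least $cr/2$ with probability at least $c/(2C)$. Since $m_n\to0$ uniformly on $[1,2]^d$, we have $b_n\to0$ uniformly, and both assertions follow.
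\end{proof}

\section{Limit law of $X_n$}\label{s4}

The limit is identified by a density argument, as in \cite{BJQ}.

\begin{prop}\label{fdd}
For every kernel, the finite-dimensional distributions of $X_n-b_n$ converge to those of $X$.
\end{prop}

\begin{proof}
By linearity it suffices to show that $Z_n(f)=I_n(f\one_{A_n})\Rightarrow W(f)$ for each $f\in L^2$. Let $g$ be a linear combination of indicators of compact rectangles in $\R_+^d$. Then $\int gm_n\to0$ by \eqref{mn}, so Lemma~\ref{sheet} gives $Z_n(g)\Rightarrow W(g)$. By Theorem~\ref{T2},
\[
\limsup_n\bigl|\E\,\e^{\mathrm{i}\xi Z_n(f)}-\E\,\e^{\mathrm{i}\xi W(f)}\bigr|\le C|\xi|\,\|f-g\|,\qquad\xi\in\R.
\]
Such functions $g$ are dense in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Part (i) follows from Propositions~\ref{tight} and~\ref{fdd}, and it gives the sufficiency in (ii). Conversely, let $X_n\Rightarrow X$. Then $X_n$ and $X_n-b_n$ are both tight, so $\{b_n\}$ is relatively compact. For any limit point $b_\infty$, the fields $X+b_\infty$ and $X$ have the same law. Taking means gives $b_\infty=0$.

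For (iii), put $g_n=m_n\one_{A_n}$. By \eqref{mn}, $g_n\to0$ uniformly on compact subsets of $\R_+^d$. If $\|g_n\|$ is bounded, then $g_n\to0$ weakly in $L^2$. Thus $b_n(t)=\langle K_t,g_n\rangle$ tends to zero pointwise and is bounded in the $H$-H\"older norm, so $b_n\to0$ in $\C^\gamma(T)$.

If $\|g_n\|$ is unbounded, the uniform boundedness principle gives a unit vector $f$ with $\langle f,g_n\rangle$ unbounded. Composing a kernel of $B^H$ with an orthogonal map of $L^2$, we can arrange that $K_{(1,0,\dots,0)}=f$. By (ii), convergence fails for this kernel.

It remains to check the examples. For $d=1$ we have $\|m_n\|^2=1/4$. On $[n^{-1/(2d)},n]^d$ we have $n\pi\ge\sqrt n$, so $\|g_n\|^2\le Cn^{d+1}\e^{-\sqrt n}$. For $(0,n]^d$, use \eqref{log}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The first assertion follows from Propositions~\ref{tight} and~\ref{fdd}. If $K$ has modulus $\omega$, a regular grid in $T$ shows that $\varepsilon_j(K)\le C\omega(2^{-2^j/k})$. So \eqref{dini} is sufficient, by \eqref{series}. It is necessary by Proposition~\ref{nottight}.
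\end{proof}

\begin{rem}
Continuity of $X$ suffices for $X_n-b_n\Rightarrow X$ in $\C(T)$ precisely when $d=1$. Indeed, for $d=1$, Theorem~\ref{T2} says that $Z_n$ has uniformly sub-Gaussian increments in the $L^2$ metric. By Talagrand's comparison theorem \cite{T}, the expected supremum of such a process over any set is at most a constant times that of $W$. Applied to $\{K_t-K_u:|t-u|\le\delta\}$, this gives tightness. For $d\ge2$, take $\omega(r)=(\log1/r)^{-d/2}$ near $0$. Then $X$ is continuous by Dudley's entropy criterion, but \eqref{dini} fails and Proposition~\ref{nottight} applies.
\end{rem}

\section{Rate of convergence of $Y_n$}\label{s5}

We now take $d=2$, $A_n=(0,n]^2$ and $K=\phi$, and write $\sigma(x,y)=(-1)^{N_n(x,y)}$. Constants may depend on $H$, $s$ and $t_1,\dots,t_\nu$, and $n$ is large. Vectors and matrices carry the Euclidean norm, and symmetric matrices are ordered as quadratic forms. Put
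\[
F=(Y_n(t_i))_{i\le\nu},\qquad f=(\phi_{t_i})_{i\le\nu},\qquad\Sigma=\int_{\R_+^2}ff^\top,\qquad\Sigma_n=\int_{(0,n]^2}ff^\top.
\]
The main step is to compare $F$ with the Gaussian law that accounts for both the bias and the truncation.

\begin{prop}\label{normal}
If $s>0$, then $d_W\bigl(F,\mathcal N(\E F,\Sigma_n)\bigr)\le C(n^{1-2H}+n^{-1/2})\log^2n$.
\end{prop}

We first compute the bias.

\begin{lem}\label{bias}
For $s\ge0$, we have $n^{H-1/2}b_n\to b$ uniformly on $[0,1]$, and $|b_n(t)-b_n(u)|\le C|t-u|^H$.
\end{lem}

\begin{proof}
By Fubini's theorem, $b_n(t)=\sqrt{2C_H}\int_s^{s+t}\beta_n(v)\dd v$, where
\[
\beta_n(v)=n\int_0^nx^{H-3/2}\int_v^{v+x}\sqrt y\,\e^{-2nxy}\one_{\{y\le n\}}\dd y\dd x.
\]
Since $\sqrt y\,\e^{-nxy}\le(nx)^{-1/2}$,
\begin{equation}\label{inner}
\int_v^{v+x}\sqrt y\,\e^{-2nxy}\dd y\le(nx)^{-1/2}\min\bigl(x\e^{-nxv},(nx)^{-1}\bigr).
\end{equation}
Integration gives the two bounds $\beta_n(v)\le Cn^{1/2-H}v^{-H}$ and $\beta_n(v)\le Cn^{(1-H)/2}$. Using the first for $v\ge n^{-1/2}$ and the second otherwise, we get $\beta_n(v)\le Cv^{H-1}$. This proves the H\"older estimate. Next substitute $x=w/n$. By \eqref{inner} and dominated convergence,
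\[
n^{H-1/2}\beta_n(v)\to\sqrt v\int_0^\infty w^{H-1/2}\e^{-2wv}\dd w=2^{-H-1/2}\,\Gamma(H+\tfrac12)\,v^{-H}.
\]
The bound $Cv^{-H}$ shows that this convergence also holds in $L^1(s,s+1)$.
\end{proof}

\begin{rem}
There is an equally explicit uncentered approximation for $H<1/2$. The function
\[
K_t(x,y)=\sqrt{H(1-2H)}\,x^{H-1}\bigl(\one_{[t,t+x]}(y)-\one_{[0,x]}(y)\bigr)
\]
is a kernel of $B^H$, of the type introduced by Takenaka \cite{Tak}. By \eqref{inner}, its bias is $O(n^{-H/2})$ uniformly in $t$. Hence $\int_{(0,n]^2}K_t\theta_n\Rightarrow B^H$ in $\C[0,1]$.
\end{rem}

From now on $s>0$. We have $f(x,y)=x^{H-2}\int_{y-x}^yq$, where $q=\sqrt{2C_H}(\one_{[s,s+t_i]})_{i\le\nu}$. Let $g=\sqrt x\,f\one_{(0,n]^2}$ and $a(x)=x^{H-3/2}\min(x,1)$. Because $q$ is a step function carried by $[s,s+1]$,
\begin{gather}
|g(x,y)|\le Ca(x)\one_{\{s\le y\le x+s+1\}},\label{g1}\\
\int|g(x,y+r)-g(x,y)|\dd y\le Ca(x)|r|,\qquad\int|\partial_xg(x,y)|\dd y\le Cx^{H-3/2}\quad(x<n).\label{g2}
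\end{gather}

Let $M_u$ be the conditional mean of $F$ given the Poisson points with first coordinate at most $u$. Then $M_n=F$ and
\begin{equation}\label{Mu}
M_u=n\iint g(x,y)\sqrt y\,\sigma(x\wedge u,y)\,\e^{-2ny(x-u)_+}\dd x\dd y.
\end{equation}
A point at $(u,v)$ reverses $\sigma(u,y)$ for $y\ge v$. So the martingale $M$ is, up to a constant, the integral against $N_n(\mathrm{d}u,\mathrm{d}v)-n\dd u\dd v$ of
\[
J(u,v)=-\int_v^\infty\frac{G(u,y)}{\sqrt y}\,\sigma(u-,y)\dd y,\qquad\text{where}\quad G(u,y)=\int_0^\infty g(u+r,y)\,2ny\,\e^{-2nyr}\dd r.
\]

Let $u_0\in[1/n,2/n)$ be of the form $n2^{-j}$. We divide $(u_0,n]$ into the blocks $(U,2U]$ with $U=u_0,2u_0,\dots,n/2$. For each block write $a=a(U)$ and $\ell=1+U$, and define
\[
V_U=n\int_U^{2U}\!\!\int_0^\infty JJ^\top\dd v\dd u,\qquad S_U=\int_U^{2U}\!\!\int_0^\infty gg^\top\dd y\,\frac{\mathrm{d}u}u,\qquad L_U=n\,\E\int_U^{2U}\!\!\int_0^\infty|J|^3\dd v\dd u.
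\]
Thus $V_U$ is the increment of the predictable bracket of $M$, and $S_U$ is the contribution of the block to $\Sigma_n$.

\begin{lem}\label{block}
Uniformly over the blocks,
\[
|S_U|\le Ca^2\ell,\qquad L_U\le\frac{Ca^3\ell}{\sqrt{nU}},\qquad\delta_U^2:=\E|V_U-S_U|^2\le\frac{Ca^4\ell\log n}{nU}.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{g1}. Let $u\in(U,2U]$. Then $a(u+r)\le Ca(1+nr)$ and $\one_{\{y\le u+r+s+1\}}\le C\e^{r-y/\ell}$. Hence
\begin{equation}\label{G1}
|G(u,y)|\le Ca\,\e^{-y/\ell}\one_{\{s\le y\le n\}}.
\end{equation}
Since $\sigma(u,\cdot)$ is a telegraph signal of rate $nu$, inequality \eqref{onedim} gives
\[
\|J(u,v)\|_3^2\le\frac{Ca^2}{nU}\int_v^\infty\e^{-2y/\ell}\,\frac{\mathrm{d}y}y.
\]
The $3/2$ power of the last integral has integral $C\ell$ in $v$. This proves the bound on $L_U$.

For the last bound, integrate out $v$ to obtain
\[
V_U=n\int_U^{2U}\!\!\iint\rho(y,y')\,G(u,y)G(u,y')^\top\sigma(u,y)\sigma(u,y')\dd y\dd y'\dd u,\qquad\rho(y,y')=\frac{y\wedge y'}{\sqrt{yy'}}.
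\]

(1) \emph{The mean of $V_U$.} By \eqref{g2}, and allowing for the jump of $g$ at $x=n$,
\[
\int|G-g|(u,y)\dd y\le Cu^{H-3/2}/n+Cn^{H-1/2}\e^{-2ns(n-u)}.
\]
Either $U=n/2$ or $U\le n/4$, and in both cases it follows that
\begin{equation}\label{G2}
\int_U^{2U}\!\!\int|G-g|\dd y\dd u\le CU^{H-1/2}/n\le Ca\ell/n.
\end{equation}
We have $n\,\E[\sigma(u,y)\sigma(u,y')]=u^{-1}\psi_u(y-y')$, where $\psi_u(r)=nu\,\e^{-2nu|r|}$ is a probability density with first absolute moment $1/(2nu)$. We pass from $\E V_U$ to $S_U$ in three steps. First replace $\rho$ by $1$, using \eqref{G1} and $0\le1-\rho\le|y-y'|/s$. Then replace both factors $G$ by $g$, using \eqref{G2}. Finally replace $g(u,y')$ by $g(u,y)$, using \eqref{g2}. Each step costs at most $Ca^2\ell/(nU)$. Since $\ell/(nU)\le2$, we get $|\E V_U-S_U|^2\le Ca^4\ell/(nU)$.

(2) \emph{The variance of $V_U$.} Let $u<u'$, $y_1<y_2$ and $y_3<y_4$. The signs $\sigma(u,y_1)\sigma(u,y_2)$ and $\sigma(u',y_3)\sigma(u',y_4)$ record the parities of $N_n$ on $(0,u]\times(y_1,y_2]$ and $(0,u']\times(y_3,y_4]$. They are independent if these rectangles are disjoint. Otherwise, by computing the area of the symmetric difference, their covariance lies between $0$ and
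\[
\exp\bigl(-2n\bigl[u|y_1-y_3|+u|y_2-y_4|+(u'-u)(y_4-y_3)\bigr]\bigr).
\]
Use \eqref{G1}, and integrate first in $y_1,y_2$ and then in $y_4,y_3$. This gives
\[
\E|V_U-\E V_U|^2\le\frac{Cn^2a^4}{(nU)^2}\iint_{U<u<u'\le2U}\frac{\ell\dd u\dd u'}{\ell^{-1}+2n(u'-u)}\le\frac{Ca^4\ell\log n}{nU}.\qedhere
\]
\end{proof}

We now replace the blocks by Gaussian vectors one at a time. The Gaussian part already inserted smooths the test function, as in Bolthausen's form of the Lindeberg method \cite{Bo}. Fix a $1$-Lipschitz function $\varphi$ on $\R^\nu$, and let $P_A(z)=\E\varphi(z+A^{1/2}Z)$ with $Z$ standard normal. If $A,A'\ge\lambda I/2$, then
\begin{equation}\label{heat}
|D^2P_A|\le C\lambda^{-1/2},\qquad|D^3P_A|\le C\lambda^{-1},\qquad|P_A-P_{A'}|\le C\lambda^{-1/2}|A-A'|.
\end{equation}
The first two bounds follow by differentiating the Gaussian density, and the third from the heat equation $\partial_AP_A=\frac12D^2P_A$.

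\begin{lem}\label{step}
For any deterministic matrix $\Lambda\ge\lambda I$ with $\lambda>0$,
\[
\bigl|\E P_\Lambda(M_{2U})-\E P_{\Lambda+S_U}(M_U)\bigr|\le C\bigl(\lambda^{-1/2}\delta_U+\lambda^{-5/2}|S_U|\delta_U^2+\lambda^{-1}L_U\bigr).
\]
\end{lem}

\begin{proof}
Let $V(u)$ be the bracket of $M$ accumulated on $(U,u]$. It is continuous and nondecreasing, and $V(2U)=V_U$. Let $\zeta$ be the first time at which the largest eigenvalue of $V(u)-S_U$ reaches $\lambda/2$, or $2U$ if there is no such time in the block. Up to time $\zeta$ we have $\Lambda+S_U-V(u)\ge\lambda I/2$. In It\^o's formula for $P_{\Lambda+S_U-V(u)}(M_u)$, the second-order terms cancel by the heat equation. Hence
\[
\bigl|\E P_{\Lambda+S_U-V(\zeta)}(M_\zeta)-\E P_{\Lambda+S_U}(M_U)\bigr|\le C\lambda^{-1}L_U.
\]
By \eqref{heat}, replacing the first term by $\E P_\Lambda(M_\zeta)$ costs at most $C\lambda^{-1/2}\E|V(\zeta)-S_U|$. By Taylor's formula and optional stopping, replacing $M_\zeta$ by $M_{2U}$ then costs at most $C\lambda^{-1/2}\E\operatorname{tr}(V_U-V(\zeta))$.

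We have $0\le V(\zeta)\le V_U$, and $\zeta<2U$ implies $|V_U-S_U|\ge\lambda/2$. Therefore both $|V(\zeta)-S_U|$ and $\operatorname{tr}(V_U-V(\zeta))$ are at most
\[
C|V_U-S_U|+C|S_U|\one_{\{|V_U-S_U|\ge\lambda/2\}}.
\]
Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{normal}]
Let $\Lambda_U=n^{2H-3}I+\sum_{U'>U}S_{U'}$. For $x\ge1$ and $s\le y\le s+1$ we have $f(x,y)=x^{H-2}\int_s^yq$. The components of $\int_s^yq$ are linearly independent on $[s,s+1]$. Consequently
\[
\Lambda_U\ge\Bigl(n^{2H-3}+c\int_{\max(2U,1)}^nx^{2H-4}\dd x\Bigr)I\ge c\,\ell^{2H-3}I.
\]
Apply Lemma~\ref{step} with $\Lambda=\Lambda_U$ and $\lambda=c\ell^{2H-3}$, and insert the bounds of Lemma~\ref{block}.

If $U\le1$, then $\lambda\asymp1$, $a=U^{H-1/2}$ and $nU\ge1$. The error is at most
\[
CU^{2H-1}(nU)^{-1/2}\log n\le C(n^{1-2H}+n^{-1/2})\log n.
\]
If $1<U\le n$, then $a=U^{H-3/2}$ and $\lambda\asymp a^2$. The error is at most
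\[
C\Bigl(U^{H-3/2}\sqrt{\frac{\log n}n}+U^{H-1/2}\,\frac{\log n}n+\frac{U^{H-1}}{\sqrt n}\Bigr)\le Cn^{-1/2}\log n.
\]
There are $O(\log n)$ blocks, and the differences telescope. With $\Lambda_*=n^{2H-3}I+\sum_US_U$, we obtain
\[
\bigl|\E P_{n^{2H-3}I}(F)-\E P_{\Lambda_*}(M_{u_0})\bigr|\le C(n^{1-2H}+n^{-1/2})\log^2n.
\]
The first expectation is within $Cn^{H-3/2}\le Cn^{-1/2}$ of $\E\varphi(F)$. For the second, \eqref{g1} and \eqref{Mu} give $|\Lambda_*-\Sigma_n|\le Cn^{1-2H}$ and
\[
|M_{u_0}|\le Cn\int_0^\infty x^{H-1/2}(1+x)^{3/2}\e^{-2nsx}\dd x\le Cn^{1/2-H}.
\]
Moreover $\E M_{u_0}=\E F$ and $\Lambda_*,\Sigma_n\ge cI$. By Taylor's formula at $\E F$ and \eqref{heat}, the second expectation is within $Cn^{1-2H}$ of $P_{\Sigma_n}(\E F)$. All these bounds are uniform in $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Lemma~\ref{bias} shows that $b_n\to0$ in $\C^\gamma[0,1]$. So (i) follows from Theorem~\ref{T1}(ii).

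For (ii), let $\eta_n=d_W(\mathcal N(0,\Sigma_n),\mathcal N(0,\Sigma))$. On the part of the support of $f$ outside $(0,n]^2$ we have $x\ge n-s-1$. For large $x$ and each $i$, we have $\int\phi_{t_i}(x,y)^2\dd y\asymp x^{2H-3}$. Thus $|\Sigma-\Sigma_n|$ and $(\Sigma-\Sigma_n)_{11}$ both have order $n^{2H-2}$. It follows that $\eta_n\asymp n^{2H-2}$: use \eqref{heat} for the upper bound and the test function $|z_1|$ for the lower bound. Linear test functions and the triangle inequality give
\[
\max\bigl(|\E F|,\ \eta_n-|\E F|\bigr)\le d_W\bigl(\mathcal N(\E F,\Sigma_n),\mathcal N(0,\Sigma)\bigr)\le|\E F|+\eta_n.
\]
By Lemma~\ref{bias}, $|\E F|\sim n^{1/2-H}(\sum_ib(t_i)^2)^{1/2}$. The error in Proposition~\ref{normal} is $o(n^{1/2-H})$, because $1/2<H<1$. Hence the distance in the theorem has order $n^{1/2-H}+n^{2H-2}$. If $H<5/6$, then $\eta_n=o(n^{1/2-H})$, and the distance is asymptotic to $|\E F|$.
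\end{proof}

\end{document}
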